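# Quadratic transformations of M2-brane matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the identities of three-sphere partition functions predicted by the dualities of Gang, Koh, Lee and Park. These relate the $\mathcal N=4$ theories with gauge group $O(2N)$, $O(2N+1)$ or $USp(2N)$, one adjoint and one fundamental hypermultiplet, to unitary Chern–Simons quivers with levels $(2,0,-2)$. The identities hold for every $N$ and all real values of both masses. The orthogonal cases follow from a quadratic transformation involving an arbitrary function. A second choice of that function gives a one-parameter identity of Fredholm determinants, which includes the relation between the ABJ spectral determinants at levels 8 and 4 conjectured by Grassi, Hatsuda and Mariño.

**Contents.** 1. Introduction. 2. Pfaffians. 3. Quadratic transformations. 4. Chern–Simons quivers. 5. Spectral determinants.

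## 1 Introduction

Localization [9] expresses the partition function of a supersymmetric gauge theory on the round three-sphere as a finite-dimensional integral, so a conjectural duality predicts an identity of integrals. Write
$$s(x)=2\sinh\pi x,\qquad c(x)=2\cosh\pi x,\qquad t(x)=\tanh\pi x,\qquad e(x)=e^{2\pi ix}.$$
Let $G$ be $O(2N)$, $O(2N+1)$ or $USp(2N)$. For $x\in\mathbb R^N$ put $X=(x_1,-x_1,\dots,x_N,-x_N)$, followed by a $0$ when $G=O(2N+1)$. The $\mathcal N=4$ theory with an adjoint hypermultiplet of mass $m$ and a fundamental hypermultiplet of mass $\mu$ has partition function
$$Z_G(m,\mu)=\frac1{w_G}\int_{\mathbb R^N}\frac{\prod_{\alpha>0}s(\alpha(x))^2}{\prod_{j,l} c(X_j+X_l+m)\,\prod_j c(X_j+\mu)}\,dx .\tag{1.1}$$
Here $\alpha$ runs over the positive roots. The double product is over $j<l$ for the orthogonal groups and $j\le l$ for the symplectic group. The constant is $w_G=2^NN!$, except that $w_{O(2N+1)}=2^{N+1}N!$.

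On the evidence of superconformal indices, Gang, Koh, Lee and Park [4] proposed that such theories are dual to circular quiver Chern–Simons theories with gauge group $U(r)_2\times U(N)_0\times U(r')_{-2}$; see also [6]. With $\Delta(u)=\prod_{j<l}s(u_j-u_l)$ and $\Sigma u=\sum_ju_j$, the partition function of the quiver is
$$Z^{\rm CS}_{r,N,r'}(m,\zeta)=\frac1{r!\,N!\,r'!}\int\frac{e\bigl(u\cdot u-w\cdot w+\zeta(\Sigma u+\Sigma w-2\Sigma v)\bigr)\,\Delta(u)^2\Delta(v)^2\Delta(w)^2}{\prod c(u_j-v_l)\prod c(w_j-v_l)\prod c(u_j-w_l+m)}\,du\,dv\,dw .\tag{1.2}$$
The integral is over $\mathbb R^r\times\mathbb R^N\times\mathbb R^{r'}$. It is oscillatory, and is defined by inserting $e^{-2\pi\eta(u\cdot u+w\cdot w)}$ and letting $\eta\to0^+$. Our main result, Theorem 4.2, states that
$$Z_{O(2N)}(m,\mu)=Z^{\rm CS}_{N,N,N}(m,\mu)$$
for all $N$, with similar identities for the other two groups. (Hanany–Witten moves change the ranks of a circular quiver without changing the theory. We use one convenient set of ranks for each $G$.) Our results concern the round sphere only, and do not address the squashed sphere or the index.

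A related group of conjectures concerns the ABJ theories [1]. Their sphere partition functions are governed by the operator on $L^2(\mathbb R)$ with kernel
$$\frac{\sqrt{V_{k,M}(x)V_{k,M}(y)}}{c(x-y)},\qquad V_{k,M}(x)=\frac{1}{e^{\pi kx}+(-1)^Me^{-\pi kx}}\prod_{a=-(M-1)/2}^{(M-1)/2}t(x+ia/k).$$
Let $\Xi(\kappa,k,M)$ be its Fredholm determinant, and let $\Xi_+$ and $\Xi_-$ be the factors coming from even and odd functions. Grassi, Hatsuda and Mariño conjectured [5, (6.17)] that
$$\begin{aligned}\Xi(\kappa,4,0)&=\Xi_+(\kappa,2,1),\\ \Xi(\kappa,4,1)&=\Xi_-(\kappa,2,0)=\Xi(i\sqrt\kappa,1,0)\,\Xi(-i\sqrt\kappa,1,0),\\ \Xi(\kappa,4,2)&=\Xi_-(\kappa,2,1),\\ \Xi(\kappa,8,2)&=\Xi_-(\kappa,4,2).\end{aligned}\tag{1.3}$$
The closest earlier work is that of Kubo [10]. He proved the equality of sphere partition functions for a different duality, between the $O\times USp$ and $U\times U$ theories of [1], and this implies the three relations between levels 4 and 2 [10, §5]. To our knowledge the relation between levels 8 and 4 has remained open. We prove it, with an extra parameter, in Theorem 5.2. The level 1 factorization, which is used as a conjecture in [8], is the massless case of our symplectic transformation.

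The difficulty in comparing (1.1) with (1.2) is that the two integrals belong to different root systems. At $m=0$, (1.1) is the partition function of a Fermi gas on a half-line [12], while (1.2) leads to a gas on the whole line. We reduce (1.2) to an integral of the square of a Cauchy determinant. That square has a second factorization, as Schur's pfaffian times a Cauchy determinant in the doubled variables. Parseval's formula for this factorization gives (1.1), because the Fourier transform of one factor is supported on the points $X$.

Several of the ingredients have been used before. Sinh-type Cauchy determinants and their Fourier transforms appear in the study of $\hat D$ quivers [2, 13]. The idea of regrouping one integrand in two ways is used in [8, 10], where it expresses $A_3=D_3$. The reduction of a quadratic transformation to low dimension by pfaffians of Schur's type is used in [14, §§4–5], following de Bruijn [3]. The removal of the Gaussians from (1.2) is a standard step in the Fermi gas method [11, 7]; we include a proof because the integral is not absolutely convergent.

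Section 2 gives the factorization and two Fourier integrals for Schur's pfaffian. Section 3 derives the orthogonal and symplectic transformations. Section 4 applies them to the dualities, and Section 5 to (1.3).

**Notation.** We write $f(x\pm y)$ for $f(x+y)f(x-y)$. Throughout, $\epsilon\in\{0,1\}$, and
$$K_\epsilon(x)=\frac{e^{\pi\epsilon x}}{c(x)},\qquad \lambda_\epsilon(x)=\frac{e^{\pi\epsilon x}}{s(x)},\qquad d_\epsilon(x)=c(x+i\epsilon/2).$$
Thus $d_0=c$ and $d_1=is$. We use the identities
$$t(x)-t(y)=\frac{2s(x-y)}{c(x)c(y)},\qquad c(x\pm y)=c(2x)+c(2y),\qquad s(x\pm y)=c(2x)-c(2y),$$
and, for $|\operatorname{Im}x|<1/2$, the integrals
$$\int_{\mathbb R}\frac{e(xy)}{c(y)}\,dy=\frac1{c(x)},\qquad \int_{\mathbb R}\frac{\sin2\pi xy}{s(y)}\,dy=\frac{t(x)}2,\qquad \int_{\mathbb R+i/2}\frac{e(xy)}{s(y)}\,dy=\frac i2\bigl(t(x)-1\bigr).\tag{1.4}$$
The third is a translate of the first.

For $u$ of length $N+\epsilon$ and $v$ of length $N$, put
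$$C(u,v)=\frac{\Delta(u)\Delta(v)}{\prod_{j,l}c(u_j-v_l)}.$$
Then
$$C(u,v)=\sum_{\sigma\in S_{N+\epsilon}}\operatorname{sgn}(\sigma)\prod_{j\le N}K_\epsilon(u_{\sigma j}-v_j)=(-1)^{\epsilon N}\sum_{\sigma\in S_{N+\epsilon}}\operatorname{sgn}(\sigma)\prod_{j\le N}K_\epsilon(v_j-u_{\sigma j}).\tag{1.5}$$
For $\epsilon=0$ this is Cauchy's determinant, and the case $\epsilon=1$ is its limit as $v_{N+1}\to-\infty$. The second form follows by negating all variables.

Put $T(z)=\prod_{j<l}t(z_j-z_l)$. Schur's pfaffian, and the equivalent pfaffian form of Littlewood's identity, state that for an even number of variables
$$T(z)=\operatorname{pf}\bigl[t(z_j-z_l)\bigr],\qquad \frac{\Delta(z)}{\prod_{j<l}c(z_j+z_l+m)}=\operatorname{pf}\Bigl[\frac{s(z_j-z_l)}{c(z_j+z_l+m)}\Bigr];\tag{1.6}$$
see [15, §2]. The first also holds for an odd number of variables if the matrix is bordered by a last column of ones.

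Finally, we recall de Bruijn's formula [3]. If $\beta$ is a measure on pairs of points, then$$\frac1{N!}\int\det\bigl[\phi_j(z_l)\bigr]\prod_{l\le N}d\beta(z_{2l-1},z_{2l})=\operatorname{pf}\Bigl[\int\bigl(\phi_j(z)\phi_l(z')-\phi_l(z)\phi_j(z')\bigr)\,d\beta(z,z')\Bigr],\tag{1.7}$$
provided the entries converge absolutely. If the determinant has size $2N+1$ and the last variable is integrated against a measure $\alpha$, the pfaffian is bordered by the column $\int\phi_j\,d\alpha$.

## 2 Pfaffians

The intermediary between (1.1) and (1.2) is the integral
$$U_{r,N}(f,g)=\frac1{r!\,N!}\int_{\mathbb R^r\times\mathbb R^N}C(u,v)^2\prod_jf(u_j)\prod_jg(v_j)\,du\,dv,\qquad r=N+\epsilon .$$
For its convergence, note that $\int K_\epsilon(a-v)K_{\epsilon'}(v-b)\,dv=O(1+|a-b|)$. Multiplying the two expansions in (1.5), we find that
$$\int_{\mathbb R^N}|C(u,v)\,C(w,v)|\,dv\quad\text{has polynomial growth in }u,w.\tag{2.1}$$
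This remains true when the coordinates of $u$ and $w$ have imaginary parts in $[-1/4,1/4]$, since $|K_\epsilon(x)|\le\sqrt2\,K_\epsilon(\operatorname{Re}x)$ in that strip. In particular, $U_{r,N}(f,g)$ converges absolutely if $f$ decays exponentially and $g$ is bounded.

**Lemma 2.1.** *For $\sigma\in S_r$, let $z^\sigma=(u_{\sigma1},v_1,\dots,u_{\sigma N},v_N)$, followed by $u_{\sigma r}$ if $\epsilon=1$. Then*
$$C(u,v)^2=\sum_{\sigma\in S_r}T(z^\sigma)\prod_{j\le N}\lambda_\epsilon(2u_{\sigma j}-2v_j).$$

*Proof.* Since $t(x)s(2x)=s(x)^2$ and $t(x)/s(2x)=c(x)^{-2}$, we have
$$C(u,v)^2=T(u,v)\,D,\qquad D=\frac{\Delta(2u)\Delta(2v)}{\prod_{j,l}s(2u_j-2v_l)}.$$
From $c(y-i/2)=-is(y)$ we obtain $C(2u,2v+i/2)=i^{rN}D$ and $K_\epsilon(y-i/2)=i^{1-\epsilon}\lambda_\epsilon(y)$. Thus (1.5) gives
$$D=(-1)^{\binom N2+\epsilon N}\sum_\sigma\operatorname{sgn}(\sigma)\prod_{j\le N}\lambda_\epsilon(2u_{\sigma j}-2v_j).$$
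The total sign of each term is that of the permutation taking $(u,v)$ to $z^\sigma$, and $T$ is antisymmetric. ∎

*Remark.* Each term is regular at $u_{\sigma j}=v_j$, since $T$ vanishes there.

The next two lemmas produce the orthogonal density and the symplectic adjoint hypermultiplet respectively.

**Lemma 2.2.** *Let $z\in\mathbb C^{2N+\epsilon}$ satisfy $|\operatorname{Im}(z_j-z_l)|\le1/4$, and let $X$ be as for $O(2N+\epsilon)$. Then*
$$T(z)=\frac{(-2i)^N}{N!}\int_{\mathbb R^N}\frac{\det[e(2z_jX_l)]}{\prod_js(2x_j)}\,dx .$$
*The integral of the absolute value has polynomial growth in $z$.*

*Proof.* The $2\times2$ minors of the columns belonging to $x$ and $-x$ are $2i\sin4\pi x(z_j-z_l)$. These are bounded by $8\pi|x||z_j-z_l|e^{\pi|x|}$, so Laplace expansion gives the second claim. By (1.4),
$$\int\frac{2i\sin4\pi x(z_j-z_l)}{s(2x)}\,dx=\frac i2\,t(z_j-z_l).$$
The first claim now follows from (1.7) and (1.6). When $\epsilon=1$, the coordinate $0$ of $X$ supplies the column of ones. ∎

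**Lemma 2.3.** *For real $m$, the function $F(Y)=\Delta(Y)/\prod_{j\le l}c(Y_j+Y_l+m)$ is a Schwartz function on $\mathbb R^{2N}$. For real $z$,*
$$T(z)\prod_j\frac{e(-mz_j)}{c(z_j)}=(-4i)^N\int_{\mathbb R^{2N}}e(2z\cdot Y)\,F(Y)\,dY .$$

*Proof.* Translating $Y$, we may assume $m=0$. By (1.6), both $F$ and the left-hand side are the pfaffians of their two-variable instances. It therefore suffices to take $N=1$. In that case $F$ is holomorphic and exponentially decaying in a tube around $\mathbb R^2$, so it is a Schwartz function.

With $a=Y_1+Y_2$ and $b=Y_1-Y_2$, we have $dY=\frac12\,da\,db$ and
$$F=\frac{s(b)}{c(a)\,c(b\pm a)}=\frac1{s(2a)}\Bigl(\frac1{c(b-a)}-\frac1{c(b+a)}\Bigr).$$
Integrating over $b$ and then over $a$ by (1.4) gives
$$\frac i{c(z_1-z_2)}\int\frac{\sin2\pi a(z_1-z_2)}{s(2a)}\,e\bigl(a(z_1+z_2)\bigr)\,da=\frac i8\,\frac{t(z_1)-t(z_2)}{c(z_1-z_2)}=\frac i4\,\frac{t(z_1-z_2)}{c(z_1)c(z_2)} .\qquad∎$$

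## 3 Quadratic transformations

For a function $\varphi$ and a list $Y$ of even length, define
$$P_\varphi(Y)=\operatorname{pf}\bigl[s(Y_j-Y_l)\,\varphi(Y_j+Y_l)\bigr].$$

**Theorem 3.1.** *Let $h$ be continuous with $h(u)=O(e^{-2\pi|u|})$, and let $\mu$ be real. Put*
$$f(u)=h(u)e(2\mu u),\qquad g(v)=e(-2\mu v),\qquad \varphi(x)=2\int_{\mathbb R}h(u)e(2xu)\,du .$$
*Then, with $X$ as for $O(2N)$ and $O(2N+1)$ respectively,*
$$U_{N,N}(f,g)=\frac1{2^NN!}\int_{\mathbb R^N}\frac{P_\varphi(X)}{\prod_js(2x_j)\prod_jc(X_j-\mu)}\,dx,\tag{3.1}$$
$$U_{N+1,N}(f,g)=\frac{(-1)^N}{2^{N+1}N!}\int_{\mathbb R^N}\frac{P_\varphi(X,\mu)}{\prod_js(2x_j)\prod_js(X_j-\mu)}\,dx.\tag{3.2}$$

*Proof.* We first take $0<\operatorname{Im}\mu\le1/8$. Then $f$ decays exponentially, and so does $\lambda_\epsilon(y)e(\mu y)$ as $\operatorname{Re}y\to\pm\infty$. Also $|T(z)|\le1$ whenever $|\operatorname{Im}(z_j-z_l)|\le1/4$. The terms in Lemma 2.1 can therefore be integrated separately, and by symmetry they contribute equally. With $z=z^{\rm id}$,
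$$U_{r,N}(f,g)=\frac1{N!}\int T(z)\prod_{j\le N}\lambda_\epsilon(2u_j-2v_j)\prod_jf(u_j)\prod_jg(v_j)\,du\,dv .\tag{3.3}$$
Move every $v_j$ to the line $\mathbb R-i/4$; no pole is crossed. Now insert Lemma 2.2, whose growth estimate allows us to exchange the order of integration. By (1.7),
$$U_{r,N}(f,g)=\frac{(-2i)^N}{N!}\int\frac{\operatorname{pf}\bigl[b(X_j,X_l)-b(X_l,X_j)\bigr]}{\prod_js(2x_j)}\,dx .$$
For $\epsilon=1$ the pfaffian is bordered by the column $\int f(u)e(2uX_j)\,du=\frac12\varphi(X_j+\mu)$. The function $b$ is
$$b(\xi,\xi')=\iint e(2u\xi+2v\xi')\,\lambda_\epsilon(2u-2v)f(u)g(v)\,du\,dv .$$
Substituting $y=2u-2v\in\mathbb R+i/2$ and using (1.4), we find
$$b(\xi,\xi')=\frac{\varphi(\xi+\xi')}4\int_{\mathbb R+i/2}\frac{e\bigl((\mu-\xi'-i\epsilon/2)y\bigr)}{s(y)}\,dy=-\frac i8\,\varphi(\xi+\xi')\bigl(t(\xi'-\mu+i\epsilon/2)+1\bigr).$$
Hence
$$b(\xi,\xi')-b(\xi',\xi)=\frac i4\,\frac{s(\xi-\xi')\,\varphi(\xi+\xi')}{d_\epsilon(\xi-\mu)\,d_\epsilon(\xi'-\mu)} .$$
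For $\epsilon=0$ this gives (3.1). For $\epsilon=1$, multiply the $j$th row and column by $s(X_j-\mu)$. The border becomes half the last column of the matrix defining $P_\varphi(X,\mu)$, and the remaining entries become $-i/4$ times the corresponding entries of that matrix. This gives (3.2).

It remains to let $\operatorname{Im}\mu\to0$. The absolute value of the integrand defining $U_{r,N}$ is convex in $\operatorname{Im}\mu$. It is integrable at $\operatorname{Im}\mu=1/8$ by the above, and at $\operatorname{Im}\mu=0$ by (2.1), so dominated convergence applies on the left.

On the right, $\varphi$ is holomorphic and bounded for $|\operatorname{Im}x|\le1/4$, and $P_\varphi$ vanishes when two of its arguments coincide. The integrands are thus holomorphic for $(x,\mu)$ in a tube around the real locus. They are $O(e^{-2\pi\sum|x_j|})$ locally uniformly in $\mu$; near the zeros of the denominator this follows from the maximum principle. So dominated convergence applies on the right as well. ∎

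To compare with (1.1), note that $\prod_{\alpha>0}s(\alpha(x))^2$ equals
$$\frac{\Delta(X)}{\prod_js(2x_j)},\qquad \frac{(-1)^N\Delta(X)}{\prod_js(2x_j)},\qquad \Delta(X)\prod_js(2x_j)\tag{3.4}$$
for $O(2N)$, $O(2N+1)$ and $USp(2N)$ respectively.

In the symplectic case the two factors of Lemma 2.1 exchange roles: it is now the Cauchy factor whose transform is supported on the points $X$.

**Theorem 3.2.** *For real $m$ and $\mu$,*
$$U_{N,N}\Bigl(\frac{e((2\mu-m)u)}{c(u)},\ \frac{e(-(2\mu+m)v)}{c(v)}\Bigr)=Z_{USp(2N)}(m,\mu).$$

*Proof.* Both weights decay exponentially, so (3.3) holds with $\epsilon=0$. The left-hand side is thus
$$\frac1{N!}\int T(z)\prod_{l\le2N}\frac{e(-mz_l)}{c(z_l)}\ \prod_{j\le N}\frac{e(2\mu(u_j-v_j))}{s(2u_j-2v_j)}\,du\,dv .$$
This is the pairing of the Schwartz function on the left of Lemma 2.3 with a tensor product of principal value distributions. By (1.4), each of these has Fourier transform
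$$\mathrm{p.v.}\iint e(2uY+2vY')\,\frac{e(2\mu(u-v))}{s(2u-2v)}\,du\,dv=\frac i8\,t(Y+\mu)\,\delta(Y+Y')$$
as a tempered distribution. By Lemma 2.3, the pairing equals
$$\frac1{2^NN!}\int F(X)\prod_jt(x_j+\mu)\,dx .$$
Since $F(X)$ is odd in each $x_j$, we may replace $t(x_j+\mu)$ by its odd part $s(2x_j)/c(x_j\pm\mu)$. By (3.4), the result is (1.1). ∎

## 4 Chern–Simons quivers

Let $r=N+\epsilon$ and $r'=N+\epsilon'$ with $0\le\epsilon'\le\epsilon\le1$, and let $m$ and $\zeta$ be real. We first integrate over the node of level zero, setting
$$\Phi(u,w)=\frac1{N!}\int_{\mathbb R^N}C(u,v)\,C(w,v)\,e\bigl(\zeta(\Sigma u+\Sigma w-2\Sigma v)\bigr)\,dv .$$
By (2.1), $\Phi$ is holomorphic and of polynomial growth when all imaginary parts are less than $1/4$ in absolute value.

Let $L=\mathbb R-i/8$. Shifting the contour in (1.4) gives
$$K_\epsilon(x)=\int_L\frac{e(px)}{d_\epsilon(p)}\,dp .\tag{4.1}$$
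Expand $C(u,v)$ by the first form of (1.5) and $C(w,v)$ by the second. The integral over each $v_j$ is then a convolution. Since $e^{-\pi x/4}K_\epsilon(x)$ is a Schwartz function, the convolution theorem applies on $L$, and we obtain
$$\Phi(u,w)=\frac{(-1)^{\epsilon'N}}{N!}\int_{L^N}\frac{\det[e(u_j\tilde p_l)]\,\det[e(-w_j\tilde p'_l)]}{\prod_jd_\epsilon(p_j-\zeta)\,d_{\epsilon'}(p_j+\zeta)}\,dp .\tag{4.2}$$
Here $\tilde p$ is $p$, followed by $\zeta$ if $\epsilon=1$, and $\tilde p'$ is $p$, followed by $-\zeta$ if $\epsilon'=1$. By analytic continuation, (4.2) holds throughout the tube just described.

Let $\gamma(\zeta)=2^{-1/2}e(1/8-\zeta^2/4)$. This is $Z^{\rm CS}_{1,0,0}$, the partition function of pure $U(1)_2$ Chern–Simons theory.

**Proposition 4.1.** *For the above ranks the limit defining (1.2) exists, and*
$$Z^{\rm CS}_{r,N,r}(m,\zeta)=U_{r,N}\Bigl(\frac{e(2(\zeta-m)u)}{c(2u)},\ e(-2\zeta v)\Bigr),$$
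$$Z^{\rm CS}_{N+1,N,N}(m,\zeta)=i^N\gamma(\zeta)\,U_{N,N}\Bigl(\frac{e(2(\zeta-m)u)}{c(u)},\ \frac{e(-2\zeta v)}{c(v)}\Bigr).$$

*Proof.* Put $\nu=r-r'$. For $0<\eta\le1$, the regularized integral is
$$\frac1{r!\,r'!}\int e^{-2\pi\eta(u\cdot u+w\cdot w)}\,e(u\cdot u-w\cdot w)\,\Phi(u,w)\,C(u+m,w)\,du\,dw .$$
Since $\Phi$ is antisymmetric in $u$, (1.5) and (4.1) allow us to replace $C(u+m,w)$ by
$$r!\int_{L^{r'}}\frac{e(m\Sigma q+\tilde q\cdot u-q\cdot w)}{\prod_jd_\nu(q_j)}\,dq,$$
where $\tilde q$ is $q$, followed by $0$ if $\nu=1$.

Insert (4.2) and expand the determinants. Everything converges absolutely, and the integrals over the $u_j$ and $w_j$ have the form
$$\int_{\mathbb R}e^{-2\pi\eta y^2}e(\pm y^2+ay)\,dy=\bigl(2(\eta\mp i)\bigr)^{-1/2}\exp\Bigl(-\frac{\pi a^2}{2(\eta\mp i)}\Bigr),\qquad|\operatorname{Im}a|\le\tfrac14 .$$
This is $O(e^{\pi|a|/4})$ uniformly in $\eta$, and tends to $2^{-1/2}e(\pm\frac18\mp\frac14a^2)$. Each $p_j$ and each $q_j$ occurs in exactly two of the values $a$, while the functions $1/d_0$ and $1/d_1$ are $O(e^{-\pi|p|})$ on $L$. We may therefore let $\eta\to0$ under the integrals over $p$ and $q$.

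In the limiting exponent the squares contribute only a constant, because
$$\tilde p\cdot\tilde p-\tilde p'\cdot\tilde p'=\nu\zeta^2,\qquad \tilde q\cdot\tilde q=q\cdot q .$$
The cross terms reassemble into the determinants of (4.2), evaluated at $u=-\tilde q/2$ and $w=-q/2$. Thus
$$Z^{\rm CS}_{r,N,r'}(m,\zeta)=\frac{\gamma(\zeta)^\nu}{2^{r'}r'!}\int_{L^{r'}}\frac{e(m\Sigma q)}{\prod_jd_\nu(q_j)}\,\Phi(-\tilde q/2,-q/2)\,dq .$$
Substitute $q=-2u$ and move the contour to the real axis. For $\nu=0$ this is the first claim. For $\nu=1$ we use
$$C\bigl((u,0),v\bigr)=C(u,v)\prod_j\frac{s(u_j)}{c(v_j)},\qquad \frac{s(u_j)}{d_1(-2u_j)}=\frac i{c(u_j)} .$$
These show that there is no pole at $u_j=0$, and give the second claim. ∎

**Theorem 4.2.** *For all $N\ge0$ and all real $m$ and $\mu$,*
$$\begin{aligned}Z^{\rm CS}_{N,N,N}(m,\mu)&=Z_{O(2N)}(m,\mu),\\ Z^{\rm CS}_{N+1,N,N+1}(m,\mu+m)&=Z_{O(2N+1)}(m,\mu),\\ Z^{\rm CS}_{N+1,N,N}(m,\mu+m/2)&=i^N\gamma(\mu+m/2)\,Z_{USp(2N)}(m,\mu).\end{aligned}$$

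*Proof.* The third identity combines Proposition 4.1 with Theorem 3.2.

For the other two, apply Theorem 3.1 with $\zeta$ in place of $\mu$ and with $h(u)=e(-2mu)/c(2u)$. By Proposition 4.1, the left-hand sides are $Z^{\rm CS}_{r,N,r}(m,\zeta)$. Here $\varphi(x)=1/c(x-m)$, so by (1.6) the two pfaffians are
$$P_\varphi(X)=\frac{\Delta(X)}{\prod_{j<l}c(X_j+X_l-m)},\qquad P_\varphi(X,\zeta)=\frac{\Delta(X)}{\prod_{j<l}c(X_j+X_l-m)}\prod_j\frac{s(X_j-\zeta)}{c(X_j+\zeta-m)} .$$
Now use (3.4) and the fact that $-X$ is a permutation of $X$. The right-hand side of (3.1) becomes $Z_{O(2N)}(m,\zeta)$, and that of (3.2) becomes $Z_{O(2N+1)}(m,\zeta-m)$. ∎

*Remark.* For $N=1$, both sides of the first identity equal $\mu/(c(m)s(2\mu))$. At $m=\mu=0$ one has $Z_{O(3)}=1/(96\pi)$ and $Z_{USp(2)}=1/16-1/(8\pi)$.

## 5 Spectral determinants

For a continuous, even, exponentially decaying function $V$, consider the Fredholm series
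$$\Xi[V]=\sum_{N\ge0}\frac{\kappa^N}{N!}\int_{\mathbb R^N}C(x,x)\prod_jV(x_j)\,dx .$$
On odd functions, regarded as functions on the half-line, the kernel $1/c(x-y)$ acts as
$$\frac1{c(x-y)}-\frac1{c(x+y)}=\frac{s(x)s(y)}{c(2x)+c(2y)} .$$
The odd factor of $\Xi[V]$ is therefore
$$\Xi_-[V]=\sum_{N\ge0}\frac{\kappa^N}{N!}\int_{\mathbb R_+^N}\det\Bigl[\frac1{c(2x_j)+c(2x_l)}\Bigr]\prod_js(x_j)^2\,V(x_j)\,dx .\tag{5.1}$$
The determinants $\Xi$ and $\Xi_-$ in (1.3) are the cases $V=V_{k,M}$.

We will apply (3.2) with $h(u)=1/c(4u)$, for which $\varphi(x)=1/(2c(x/2))$. The resulting pfaffian is not covered by (1.6), but it still factors at the points we need.

**Lemma 5.1.** *Let $\varphi(x)=1/(2c(x/2))$, let $X$ be as for $O(2N+1)$, and put $A_j=c(x_j)$. Then*
$$P_\varphi(X,\mu)=-\frac{s(\mu/2)}{2^{N+1}}\,\det\Bigl[\frac1{A_j+A_l}\Bigr]_{j,l\le N}\ \prod_{j\le N}\frac{s(2x_j)\,(A_j-2)\,(A_j-c(\mu))}{A_j+c(\mu)} .$$

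*Proof.* Regard $\omega([y],[y'])=s(y-y')\varphi(y+y')$ as an alternating form on the span of the symbols $[y]$. Put
$$[y]^-=[y]-[-y],\qquad [y]^+=\tfrac12([y]+[-y]).$$
Negating both arguments negates $\omega$, so the vectors $[y]^+$ span an isotropic subspace, as do the vectors $[y]^-$. Moreover,
$$[y]\wedge[-y]=[y]^-\wedge[y]^+,\qquad [0]\wedge[\mu]=-\tfrac12[\mu]^-\wedge[0]^++[0]^+\wedge[\mu]^+ .$$
The last term contributes nothing, since it would put $N+2$ of the $2N+2$ vectors in an isotropic subspace. Hence
$$P_\varphi(X,\mu)=-\tfrac12\det\bigl[\omega([y_j]^-,[y'_l]^+)\bigr],\qquad y=(x,\mu),\quad y'=(x,0).$$

With $A=c(y)$ and $A'=c(y')$, the entries of this determinant are
$$\frac{s(y-y')}{2c(\frac{y+y'}2)}+\frac{s(y+y')}{2c(\frac{y-y'}2)}=\frac{s(\frac{3y}2)c(\frac{3y'}2)+s(\frac y2)c(\frac{y'}2)}{2(A+A')}=\frac{s(\frac y2)c(\frac{y'}2)}2\Bigl(\frac{(A+2)A'}{A+A'}-1\Bigr).$$
The factors outside the parentheses contribute $2^{-N}s(\mu/2)\prod_js(x_j)$.

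In the last column $A'=2$, and the expression in parentheses is $1=(A+2)/(A+A')$. Adding this column to the others removes the terms $-1$ and leaves a Cauchy determinant. Its value, including the row factors $A+2$ and the column factors $A_1,\dots,A_N$, is
$$\det\Bigl[\frac1{A_j+A_l}\Bigr]_{j,l\le N}\ \prod_{j\le N}\frac{A_j\,(A_j-2)\,(A_j-c(\mu))}{A_j+c(\mu)} .$$
Since $s(x_j)A_j=s(2x_j)$, the lemma follows. ∎

**Theorem 5.2.** *Let $W(x)=t(x)/s(4x)=1/(c(x)^2c(2x))$. For $|\operatorname{Im}\mu|<1$,*
$$\Xi\bigl[W(x\pm\mu/4)\bigr]=\Xi_-\bigl[c(x\pm\mu/2)^{-2}\bigr].$$

*Proof.* Each coefficient on either side is holomorphic in the strip, so we may take $\mu$ real and nonzero. Put
$$U=U_{N+1,N}\Bigl(\frac{e(2\mu u)}{c(4u)},\ e(-2\mu v)\Bigr).$$
We show that the coefficient of $\kappa^N$ on each side is $4c(\mu/2)\,U$.

Take $\epsilon=\epsilon'=1$ and $\zeta=\mu$ in (4.2). By Andréief's identity and (1.4),
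$$U=\frac1{(N+1)!}\int\frac{\Phi(u,u)}{\prod_jc(4u_j)}\,du=\frac1{N!}\int_{L^N}\det\Bigl[\frac1{4c((\tilde p_j-\tilde p'_l)/4)}\Bigr]\frac{dp}{\prod_js(p_j\pm\mu)} .$$
With $p=4x$, the determinant is
$$4^{-N-1}\,C\bigl((x,\mu/4),(x,-\mu/4)\bigr)=\frac{C(x,x)}{4^{N+1}c(\mu/2)}\prod_jt(x_j\pm\mu/4).$$
The poles on the real axis cancel, so we may move the contour there. This gives
$$4c(\mu/2)\,U=\frac1{N!}\int_{\mathbb R^N}C(x,x)\prod_jW(x_j\pm\mu/4)\,dx,$$
as required on the left.

For the right-hand side, insert Lemma 5.1 into (3.2). Since
$$\prod_js(X_j-\mu)=(-1)^{N+1}s(\mu)\prod_j\bigl(A_j^2-c(\mu)^2\bigr),$$
we obtain
$$4c(\mu/2)\,U=\frac1{4^NN!}\int_{\mathbb R^N}\det\Bigl[\frac1{A_j+A_l}\Bigr]\prod_j\frac{A_j-2}{(A_j+c(\mu))^2}\,dx .$$
Replacing $x$ by $2x$ and restricting to $\mathbb R_+^N$ removes the factor $4^{-N}$. As $c(2x)-2=s(x)^2$ and $c(2x)+c(\mu)=c(x\pm\mu/2)$, the result is the coefficient in (5.1). ∎

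**Corollary 5.3.** *One has*
$$\Xi(\kappa,8,2)=\Xi_-(\kappa,4,2),\qquad \Xi_-(\kappa,2,0)=\Xi(i\sqrt\kappa,1,0)\,\Xi(-i\sqrt\kappa,1,0).$$

*Proof.* The first identity is the case $\mu=i/4$ of Theorem 5.2. Indeed, $s(4x\pm i/4)=c(8x)$ and $c(4x)=c(2x)^2-2$, so that
$$V_{8,2}(x)=\frac{t(x\pm i/16)}{c(8x)}=W(x\pm i/16),\qquad V_{4,2}(x)=\frac1{c(4x)}\,\frac{c(2x)-\sqrt2}{c(2x)+\sqrt2}=c(x\pm i/8)^{-2}.$$

For the second, take $m=\mu=0$ in Theorem 3.2, and let $\rho$ be the operator belonging to $V_{1,0}=1/c$. By (1.5), the left-hand side is $\operatorname{tr}\bigl((\wedge^N\rho)^2\bigr)$, which is the coefficient of $\kappa^N$ in $\det(1+\kappa\rho^2)$. With $a_j=c(2x_j)$, the right-hand side is
$$\frac1{N!}\int_{\mathbb R_+^N}\prod_{j<l}\Bigl(\frac{a_j-a_l}{a_j+a_l}\Bigr)^2\prod_j\frac{s(x_j)^2}{2a_j^2}\,dx .$$
By Cauchy's determinant, this is the coefficient in (5.1) for $V=V_{2,0}=1/c(2x)$, as observed in [8, §2.1]. ∎

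*Remark.* Together with the relations between levels 4 and 2 obtained in [10], this establishes all of (1.3).
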